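\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clry}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Absolute continuity for the Maxwell operator]{Absolute continuity for the periodic Maxwell operator in waveguides and layered media}
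\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Maxwell operator with periodic scalar permittivity and permeability. We prove that its spectrum is purely absolutely continuous in a straight, perfectly conducting waveguide with $C^1$ coefficients and an arbitrary Lipschitz cross-section. This was known for rectangular and circular cross-sections. The coefficients are also allowed to have certain jumps, and the result holds in slabs and in the whole space as well. In particular, it covers periodic stacks of homogeneous layers separated by arbitrary periodic $C^2$ graphs. The proofs combine a Carleman estimate for the linear weight with reflection arguments, in a geometry like that used by Kenig and Salo for the Calder\'on problem with partial data.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec_intro}

The subject of this article is the propagation of electromagnetic waves in periodic media. The basic example is a waveguide $M = \mR \times U$ with cross-section $U \subset \mR^2$ and a perfectly conducting wall. It is filled with an isotropic material, whose permittivity $\eps$ and permeability $\mu$ are positive functions of period $1$ in the axial variable $x_1$. The Maxwell operator is
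$$
\mathcal{M}(E,H) = (i \eps^{-1} \curl H, \, -i \mu^{-1} \curl E), \qquad \nu \times E|_{\partial M} = 0.
$$
It is self-adjoint in the space
$$
J = \{ (E,H) \,;\, \mdiv(\eps E) = \mdiv(\mu H) = 0, \ \nu \cdot \mu H|_{\partial M} = 0 \}
$$
of square integrable fields with norm $(\int \eps \abs{E}^2 + \mu \abs{H}^2)^{1/2}$, see \cite{BS}. By Floquet theory its spectrum consists of bands. The absolute continuity problem asks to show that no band degenerates to a point. A degenerate band would be an eigenvalue of infinite multiplicity, and would correspond to waves that are trapped by a perfectly periodic structure.

The problem goes back to the work of Thomas \cite{Th} on the Schr\"odinger operator, and is surveyed in \cite{Ku01}, \cite{Ku16}. For sufficiently regular scalar coefficients, the spectrum is known to be absolutely continuous in the following cases:
\begin{enumerate}
\item
the Maxwell operator in $\mR^3$ (Morame \cite{Mo});
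\item
the Maxwell operator in a slab (Suslina \cite{Su});
\item
the Maxwell operator in $\mR \times U$, where $U$ is a rectangle or a disc (Filonov and Prokhorov \cite{FP});
\item
the scalar Schr\"odinger operator in a Lipschitz cylinder with Dirichlet or Neumann conditions, and in a smooth cylinder with Robin conditions (Kachkovskiy and Filonov \cite{KF10}, \cite{KF20}).
\end{enumerate}
The case of other cross-sections was left open in \cite{FP}, and to our knowledge it has remained open even for smooth $U$. The results (1)--(3) rest on a reduction to a Schr\"odinger system. This uses two derivatives of the coefficients and produces a boundary condition of Robin type. It does not apply to discontinuous coefficients, although most photonic crystals are made of homogeneous pieces.

In this paper we solve the waveguide problem for every bounded Lipschitz cross-section and all $C^1$ coefficients. We also treat two kinds of discontinuities: jumps across cylinders parallel to the axis, and jumps across curved surfaces transversal to the axis. In each case the jump has to enter as a factor of a prescribed form, described in Section \ref{sec_results}. The results on discontinuous media appear to be new also in $\mR^3$. Bounded smooth inclusions, such as balls, are not covered.

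The setting has a counterpart in inverse problems. Thomas' argument requires an estimate for the operator conjugated by $e^{\tau x_1}$, and $x_1$ is a limiting Carleman weight. Kenig and Salo \cite{KS} observed that a boundary which is flat just in the direction of the weight does not obstruct the use of this weight. Such a boundary can be built into the transversal quasimodes. They treated it by joining Carleman estimates to the reflection argument of Isakov \cite{I}. The wall of a waveguide is a boundary of exactly this kind. Our proof has three steps.

First, the equation $\curl E = F$ can be solved by integrating along the axis. The wall is parallel to the axis, so this respects the boundary condition. It reduces Maxwell's equations to two scalar conductivity equations, without differentiating $\eps$ or $\mu$. The coupling has the same size as the gain in the Carleman estimate, but it has the form of a Jacobian. Second, the coupling and the other error terms are small unless the transversal quasimodes concentrate within a wavelength of a wall or an interface. We exclude this for a suitable sequence of frequencies by a reflection argument at almost every point of the interface. Third, a jump across a surface transversal to the axis is removed by adding a reflected wave on the side where the weight makes that wave decay.

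We record the other sources of the argument. The geometry of limiting Carleman weights was used in Thomas' method by Krupchyk and Uhlmann \cite{KU}, for Schr\"odinger operators without boundary. Norms adapted to the conjugated symbol, the treatment of $C^1$ coefficients by approximation, and averaging over $\tau$ are taken from Haberman and Tataru \cite{HT}; see \cite{CZ} for an application to the inverse problem for Maxwell's equations. The cancellation in the Jacobian is that of the div-curl lemma, and the reflected wave is the classical method of images. The elliptic extension of the Maxwell system in Section \ref{sec_proofs} is standard \cite{BS}, \cite{Pi}.

For scalar operators, absolute continuity is also known in two dimensions \cite{SS}, and for coefficients with a mirror symmetry \cite{Fr}, \cite{TF}. A generic result for anisotropic scalar operators is given in \cite{Gen}. Rough anisotropic media can have compactly supported eigenfunctions \cite{Fi}, \cite{De}.

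The paper is arranged as follows. The results are stated in Section \ref{sec_results}, and Section \ref{sec_examples} describes special cases. Section \ref{sec_carleman} contains the Carleman estimate and Section \ref{sec_reflection} the two reflection arguments. In Section \ref{sec_coupled} we prove a uniqueness result for a pair of coupled conductivity equations, and in Section \ref{sec_proofs} we deduce the main theorems.

\section{Statement of results} \label{sec_results}

We treat waveguides, slabs and the whole space together. Let $\Gamma \subset \mR^2$ be a lattice of rank $0$, $1$ or $2$. Let $U \subset \mR^2$ be a $\Gamma$-invariant domain with Lipschitz (possibly empty) boundary such that $\ol{U}/\Gamma$ is compact. Put $M = \mR \times U$, and write $x = (x_1,x')$ with $x' = (x_2,x_3)$. A function is called \emph{periodic} if it is invariant under $\mZ \times \Gamma$. A waveguide corresponds to $\Gamma = \{0\}$.

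A Lipschitz arc is the graph of a Lipschitz function over a compact interval, in some Cartesian coordinates.

\begin{definition}
A \emph{partition} of $M$ consists of the following data.
\begin{enumerate}
\item[1.]
A closed $\Gamma$-invariant set $\Sigma$ with $\partial U \subset \Sigma \subset \ol{U}$. Modulo $\Gamma$ it is a finite (possibly empty) union of Lipschitz arcs which meet only at end points.
\item[2.]
Functions $f_i \in C^2(\mR^2)$, $i \in \mZ$, which are $\Gamma$-invariant and satisfy $f_i < f_{i+1}$ and $f_{i+m} = f_i + 1$ for some $m \geq 1$. We require that $\nabla f_i = 0$ in a neighborhood of $\Sigma$.
\end{enumerate}
The surfaces $S_i = \{ x \in M \,;\, x_1 = f_i(x') \}$ divide $M$ into \emph{layers}. Together with $\mR \times \Sigma$ they divide $M$ into \emph{cells}. A periodic function is \emph{piecewise continuous} if it is bounded and uniformly continuous on each cell.
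\end{definition}

\begin{definition}
A function $\sigma$ on $M$ is \emph{admissible} for a given partition if
\begin{equation} \label{admissible}
\sigma(x) = a(x) \, b(x') \, s(x)^2,
\end{equation}
where $a$, $b$ and $s$ are periodic, bounded, bounded below by a positive constant, and
\begin{itemize}
\item[(a)] $a$ is constant in each layer,
\item[(b)] $b$ is Lipschitz on each component of $U \setminus \Sigma$,
\item[(c)] $s$ is Lipschitz and $\nabla s$ is piecewise continuous.
\end{itemize}
\end{definition}

There is no smallness condition on the jumps, on the slopes of the $f_i$, or on the Lipschitz constants.

\begin{thm} \label{thm_maxwell}
Let $\eps$ and $\mu$ be admissible for the same partition of $M$. Then the Maxwell operator $\mathcal{M}$ in $J$ has purely absolutely continuous spectrum.
\end{thm}

The same proof applies to the acoustic operator $\rho^{-1}(-\mdiv \sigma \nabla + V)$.

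\begin{thm} \label{thm_scalar}
Let $\sigma$ be admissible. Let $\rho, V \in L^{\infty}(M)$ and $\beta \in L^{\infty}(\partial M)$ be real and periodic, with $\inf \rho > 0$. Then the self-adjoint operator in $L^2(M, \rho \,dx)$ given by the form
$$
\int_M (\sigma \abs{\nabla u}^2 + V \abs{u}^2) \,dx + \int_{\partial M} \beta \abs{u}^2 \,dS,
$$
with domain $H^1_0(M)$ or $H^1(M)$, has purely absolutely continuous spectrum.
\end{thm}

In both theorems each interface is either parallel to the axis or everywhere transversal to it. Our argument breaks down where an interface turns from one type into the other, and we leave the following problem open.

\begin{question}
Let $\mu = 1$, and let $\eps$ take one constant value on a periodic array of disjoint balls in $\mR^3$ and another one outside. Is the spectrum of $\mathcal{M}$ absolutely continuous?
\end{question}

\section{Waveguides and crystals} \label{sec_examples}

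\subsection{Waveguides}

Take $\Gamma = \{0\}$, $\Sigma = \partial U$, $f_i = i$ and $a = b = 1$. Theorem \ref{thm_maxwell} then answers the question left open in \cite{FP}.

\begin{clry}
Let $U \subset \mR^2$ be any bounded Lipschitz domain. Let $\eps, \mu \in C^1(\mR \times \ol{U})$ be positive and periodic in $x_1$. Then the Maxwell operator in $\mR \times U$ has purely absolutely continuous spectrum.
\end{clry}

The cross-section may have reentrant corners, and it need not be simply connected. We do not recover the results of \cite{FP} in full, since the Sobolev classes of coefficients used there are not contained in $C^1$.

\subsection{Corrugated layers}

Take $U = \mR^2$, $\Sigma = \emptyset$ and $b = s = 1$. Then there is no restriction on the gradients of the $f_i$.

\begin{clry}
Let $\mR^3$ be divided into layers by a periodic family of disjoint, doubly periodic $C^2$ graphs $x_1 = f_i(x')$. If $\eps$ and $\mu$ are periodic and are positive constants in each layer, then the Maxwell operator has purely absolutely continuous spectrum.
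\end{clry}

This class of crystals is stable under small periodic $C^2$ perturbations of the interfaces, and no symmetry is assumed.

\subsection{Rods and stacks}

With constant $f_i$ we obtain the piecewise constant media $\eps = a(x_1) b(x')$, $\mu = 1$. Here $b$ may describe a dielectric core in a waveguide, or a lattice of rods with Lipschitz cross-sections in $\mR^3$. Such a medium may be multiplied further by any positive periodic $C^1$ function.

\section{Carleman estimate} \label{sec_carleman}

Fix a unitary character of $\Gamma$. From now on, the unknown functions and fields are assumed to transform by this character under $\Gamma$. Integrals are taken over $M_0 = U/\Gamma$ or over $Y = \mT \times M_0$, where $\mT = \mR/\mZ$. For a waveguide one simply has $M_0 = U$. Constants may depend on the geometry and the coefficients, but never on the large parameter $\tau$.

For $k \in \mC$ let $\nabla_k = \nabla + ik e_1$, and define $\mdiv_k$ and $\curl_k$ in the same way. The dot product is bilinear. We write $\norm{\,\cdot\,}$ for the $L^2$ norm, and
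$$
\norm{u}_{\tau,A}^2 = \int_A (\tau^2 \abs{u}^2 + \abs{\nabla u}^2) \,dx, \qquad \norm{u}_{\tau} = \norm{u}_{\tau,Y}.
$$

Let $\sigma = a b s^2$ be admissible, and let $\mathcal{V}$ be $H^1_0(Y)$ or $H^1(Y)$. Let $L = -b^{-1} \mdiv' b \nabla'$ be the self-adjoint operator in $L^2(M_0, b \,dx')$ with the corresponding Dirichlet or Neumann condition. It has an orthonormal basis of eigenfunctions $\Phi_j$ with eigenvalues $\lambda_j^2$, where $\lambda_j \geq 0$. We expand
$$
u = \sum_{n,j} \hat{u}(n,j) e^{2\pi i n x_1} \Phi_j(x')
$$
and define
$$
\norm{u}_X^2 = \tau \sum_{n,j} (\tau + \lambda_j + \abs{n})(1 + \abs{n} + \abs{\lambda_j - \tau}) \abs{\hat{u}(n,j)}^2.
$$
Let $P_R$ be the projection which keeps the terms with $\abs{n} \leq R$ and $\abs{\lambda_j - \tau} \leq R$. Finally, put
$$
B_k(u,w) = \int_Y b \, \nabla_k u \cdot \ol{\nabla_{\bar{k}} w} \,dx.
$$
This is the form of the operator $-\mdiv b \nabla$ conjugated by $e^{ikx_1}$. The next estimate is the one used by Thomas, written in norms of the type introduced in \cite{HT}.

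\begin{prop} \label{prop_carleman}
Let $\gamma \in \mR$ be fixed and let $k_0 = \pi + i(\tau + \gamma)$. There is $C > 0$ such that the following holds for large $\tau$. For any $u \in \mathcal{V}$ with $\norm{u}_X = 1$ there is $w \in \mathcal{V}$ with
\begin{equation} \label{carleman}
\norm{w}_X = 1, \qquad \tau B_{k_0}(u,w) \geq 1/C.
\end{equation}
Moreover, for $u \in \mathcal{V}$ and $1 \leq R \leq \tau$,
\begin{equation} \label{tail}
\norm{u}_{\tau} \leq C \norm{u}_X, \qquad \norm{u - P_R u}_{\tau} \leq C R^{-1/2} \norm{u}_X.
\end{equation}
\end{prop}
\begin{proof}
We have $B_{k_0}(u,w) = \sum p(n,j) \hat{u}(n,j) \ol{\hat{w}(n,j)}$, where
\begin{align*}
p(n,j) &= (2\pi n + k_0)^2 + \lambda_j^2 \\
 &= \big( (2n+1)\pi + i(\tau + \gamma + \lambda_j) \big) \big( (2n+1)\pi + i(\tau + \gamma - \lambda_j) \big).
\end{align*}
Since $\abs{2n+1} \geq 1$, the moduli of the two factors are comparable to $\tau + \lambda_j + \abs{n}$ and $1 + \abs{n} + \abs{\lambda_j - \tau}$. The choice $\hat{w} = \hat{u} \, p/\abs{p}$ gives \eqref{carleman}.

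The quantity $\norm{u}_{\tau}^2$ is comparable to $\sum (\tau + \lambda_j + \abs{n})^2 \abs{\hat{u}(n,j)}^2$. With $q = 1 + \abs{n} + \abs{\lambda_j - \tau}$ we have
$$
\frac{\tau + \lambda_j + \abs{n}}{\tau q} \leq \frac{2}{q} + \frac{1}{\tau}.
$$
Here $q \geq 1$ always, and $q \geq R$ for the terms removed by $P_R$. This proves \eqref{tail}.
\end{proof}

We use these definitions for two pairs $(\sigma, \mathcal{V})$, namely $(\eps, H^1_0(Y))$ and $(\mu, H^1(Y))$. The norm $\norm{u}_X$ always refers to the pair to which $u$ belongs.

\section{Reflection approach} \label{sec_reflection}

\subsection{Walls and cylindrical interfaces}

Define
$$
d_{\Sigma}(x') = \dist(x',\Sigma), \qquad d_S(x) = \min_i \abs{x_1 - f_i(x')},
$$
where $d_{\Sigma} = \infty$ if $\Sigma$ is empty, and let
$$
N_{\tau} = \{ x \in Y \,;\, d_{\Sigma}(x') \leq 2/\tau \ \text{ or } \ d_S(x) \leq \tau^{-1/2} \}.
$$

\begin{prop} \label{prop_layer}
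There is a sequence of values $\tau \to \infty$ along which
$$
\sup_{\norm{u}_X \leq 1} \norm{u}_{\tau,N_{\tau}} \to 0
$$
for both pairs $(\sigma, \mathcal{V})$.
\end{prop}

We begin with a flat interface. In this subsection $B(y,\ell)$ is a disc in the transversal plane, $B_{\ell} = B(0,\ell)$, and integrals are restricted to the set where the integrand is defined.

\begin{lemma} \label{lemma_flat}
Let $\ell \geq 64$. Let $v \in L^2(B_{\ell})$ be a weak solution of $\mdiv(b \nabla v) + bv = 0$, where $b$ equals a positive constant $b_{\pm}$ for $\pm x_3 > 0$. Alternatively, let $v$ be an $L^2$ weak solution of $\Delta v + v = 0$ in the upper half of $B_{\ell}$, with zero Dirichlet or Neumann data on the diameter. Then
$$
\int_{B_{\ell/2} \cap \{ \abs{x_3} \leq 9 \}} \abs{v}^2 \leq C \ell^{-1/2} \int_{B_{\ell}} \abs{v}^2,
$$
where $C$ depends only on upper and lower bounds for $b_{\pm}$.
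\end{lemma}
\begin{proof}
Suppose first that $\Delta v + v = 0$ in all of $B_{\ell}$ and $\norm{v} = 1$. Let $\tilde{v} = \chi(x'/\ell) v$, where $\chi \in C^{\infty}_c(B_{3/4})$ equals $1$ on $B_{1/2}$. The Caccioppoli inequality gives $\norm{(\Delta + 1)\tilde{v}} \leq C/\ell$. Thus
$$
\int W(\xi) \abs{\mathcal{F}\tilde{v}(\xi)}^2 \,d\xi \leq C, \qquad W(\xi) = 1 + \ell^2(\abs{\xi}^2 - 1)^2,
$$
where $\mathcal{F}$ is the Fourier transform. The substitution $\xi_3 = \ell^{-1/2} t$ shows that $\int W^{-1} \,d\xi_3 \leq C \ell^{-1/2}$ uniformly in $\xi_2$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\int \abs{\tilde{v}(x_2,x_3)}^2 \,dx_2 \leq C \ell^{-1/2}$ for every $x_3$. This gives the claim in this case.

A solution in the half disc extends to $B_{\ell}$ by odd or even reflection. In the two-phase case put $v_{\pm}(x_2,x_3) = v(x_2, \pm x_3)$ for $x_3 > 0$. Then $v_+ - v_-$ solves the Dirichlet problem in the half disc, and $b_+ v_+ + b_- v_-$ solves the Neumann problem. The functions $v_{\pm}$ are linear combinations of these two.
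\end{proof}

\begin{lemma} \label{lemma_local}
For any $\delta > 0$ there is $\ell \geq 64$ with the following property. For almost every $y \in \Sigma$ with respect to arc length, there is $\tau_y$ such that
\begin{equation} \label{local}
\int_{B(y,\ell/2\tau) \cap \{ d_{\Sigma} \leq 8/\tau \}} \abs{v}^2 \leq \int_{B(y,\ell/\tau)} \big( \delta \abs{v}^2 + \tau^{-3} \abs{(L - \tau^2) v}^2 \big)
\end{equation}
for all $\tau \geq \tau_y$ and all $v$ in the domain of $L$.
\end{lemma}
\begin{proof}
Choose $\ell$ so that $C \ell^{-1/2} < \delta$ in Lemma \ref{lemma_flat}. Let $y$ be an interior point of one of the arcs, at which this arc is differentiable. By Rademacher's theorem almost every point is of this kind. Suppose that \eqref{local} fails for a sequence $\tau_j \to \infty$.

Dilate by $\tau_j$ about $y$, and rotate so that the tangent line becomes $\{x_3 = 0\}$. After normalization we obtain sets $U_j$, $\Sigma_j$ and functions $b_j$, $v_j$, $g_j$ with
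$$
\mdiv(b_j \nabla v_j) + b_j v_j = b_j g_j \quad \text{in } B_{\ell} \cap U_j,
$$
such that $v_j$ satisfies the boundary condition on $B_{\ell} \cap \partial U_j$ and
$$
\int_{B_{\ell/2} \cap \{ \dist(\,\cdot\,,\Sigma_j) \leq 8 \}} \abs{v_j}^2 = 1, \qquad \int_{B_{\ell}} \abs{v_j}^2 \leq \frac{1}{\delta}, \qquad \int_{B_{\ell}} \abs{g_j}^2 \leq \frac{1}{\tau_j}.
$$
On bounded sets $\Sigma_j$ converges uniformly to the line $\{x_3 = 0\}$. On each side of the line which belongs to the limit of $U_j$, the functions $b_j$ converge pointwise to a constant. By the Caccioppoli inequality, $v_j$ is bounded in $H^1(B_{\ell'} \cap U_j)$ for every $\ell' < \ell$.

If $y \in U$, a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to a solution $v$ of the two-phase problem in Lemma \ref{lemma_flat}. If $y \in \partial U$ and the condition is Dirichlet, we extend $v_j$ by zero and obtain in the same way a solution of the Dirichlet problem in the half disc.

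In the Neumann case, take a subsequence which converges in this sense in the open half disc. The zero extensions of $\nabla v_j$ converge weakly in $L^2(B_{\ell'})$ to the zero extension of $\nabla v$. Hence the weak Neumann problem passes to the limit. Also, $U_j$ is locally the region above a Lipschitz graph. The one-dimensional Sobolev inequality, on unit segments in the direction of the vertical axis of this graph, gives
$$
\int_{B_{\ell/2} \cap \{ \abs{x_3} \leq \eta \}} \abs{v_j}^2 \leq C' \eta, \qquad 0 < \eta < 1,
$$
with $C'$ independent of $j$ and $\eta$. Thus no mass is lost at the boundary.

In every case the limit satisfies
$$
\int_{B_{\ell/2} \cap \{ \abs{x_3} \leq 9 \}} \abs{v}^2 \geq 1, \qquad \int_{B_{\ell}} \abs{v}^2 \leq \frac{1}{\delta}.
$$
This contradicts Lemma \ref{lemma_flat} and the choice of $\ell$.
\end{proof}

The remaining points of $\Sigma$ are handled by averaging over $\tau$. Here it is important that the cross-section is two-dimensional. Let $\mathcal{E}_{\tau,R}$ be the span of the $\Phi_j$ with $\abs{\lambda_j - \tau} \leq R$.

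\begin{lemma} \label{lemma_window}
Given $R \geq 1$ and $\delta > 0$, there are arbitrarily large $\tau$ such that, for both operators $L$,
$$
\int_{\{ d_{\Sigma} \leq 2/\tau \}} (\tau^2 \abs{v}^2 + \abs{\nabla' v}^2) \leq C \delta \tau^2 \norm{v}^2, \qquad v \in \mathcal{E}_{\tau,R}.
$$
The constant $C$ does not depend on $R$ or $\delta$.
\end{lemma}
\begin{proof}
Let $\ell$ be as in Lemma \ref{lemma_local} and let $\Lambda$ be large. We will choose $\tau$ in $[\Lambda/2, \Lambda]$. Let $G_{\Lambda}$ be the set of $y \in \Sigma$ at which \eqref{local} holds for all $\tau \geq \Lambda/2$ and for both operators. These sets are closed and increase with $\Lambda$. By Lemma \ref{lemma_local}, the length $\kappa_{\Lambda}$ of $(\Sigma \setminus G_{\Lambda})/\Gamma$ tends to zero. Split the set $\{ d_{\Sigma} \leq 8/\Lambda \} \subset M_0$ into the part $A_1$ where $\dist(\,\cdot\,,G_{\Lambda}) \leq \ell/4\Lambda$ and the remaining part $A_2$.

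Take a maximal $\ell/4\Lambda$-separated set of points $y_i$ in $G_{\Lambda}/\Gamma$. The discs $B(y_i, \ell/2\tau)$ cover $A_1$, and the overlap of the discs $B(y_i, \ell/\tau)$ is bounded by an absolute constant. For $v \in \mathcal{E}_{\tau,R}$ and $\tau \geq R$ we have
\begin{equation} \label{cluster}
\norm{(L - \tau^2) v} \leq C R \tau \norm{v}.
\end{equation}
Summing \eqref{local} therefore gives
\begin{equation} \label{aone}
\int_{A_1} \abs{v}^2 \leq C (\delta + R^2/\tau) \norm{v}^2.
\end{equation}

If $x' \in A_2$, the disc $B(x', 16/\Lambda)$ does not meet $G_{\Lambda}$, and it contains a piece of $\Sigma$ of length at least $c/\Lambda$. Integrating this over $x' \in A_2$ and using Fubini's theorem, we see that $A_2$ has area at most $C \kappa_{\Lambda}/\Lambda$.

Next we use the local boundedness of weak solutions \cite[Theorem 8.17]{GT} on discs of radius comparable to $1/\Lambda$. Near $\partial U$ it applies after a bi-Lipschitz flattening and an odd or even reflection. It gives
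$$
\norm{v}_{L^{\infty}} \leq C(\Lambda \norm{v} + \Lambda^{-1} \norm{Lv}).
$$
Applying this to linear combinations of the $\Phi_j$ with $\lambda_j \leq 2\Lambda$, we obtain $\sum_{\lambda_j \leq 2\Lambda} \abs{\Phi_j(x')}^2 \leq C \Lambda^2$. Consequently
$$
\frac{2}{\Lambda} \int_{\Lambda/2}^{\Lambda} \sum_{\abs{\lambda_j - \tau} \leq R} \int_{A_2} \abs{\Phi_j}^2 \,dx' \,d\tau \leq \frac{4R}{\Lambda} \cdot C \Lambda^2 \cdot \frac{\kappa_{\Lambda}}{\Lambda} = 4 C R \kappa_{\Lambda}.
$$
Add these inequalities for the two operators, and choose $\tau$ at which the integrand is at most its mean. For this $\tau$ the Cauchy--Schwarz inequality gives
\begin{equation} \label{atwo}
\int_{A_2} \abs{v}^2 \leq C R \kappa_{\Lambda} \norm{v}^2, \qquad v \in \mathcal{E}_{\tau,R}.
\end{equation}

If $\Lambda$ is large, \eqref{aone} and \eqref{atwo} bound the integral of $\abs{v}^2$ over $\{ d_{\Sigma} \leq 4/\tau \}$ by $C \delta \norm{v}^2$. Finally, the Caccioppoli inequality reads
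$$
\int_{\{ d_{\Sigma} \leq 2/\tau \}} \abs{\nabla' v}^2 \leq C \tau^2 \int_{\{ d_{\Sigma} \leq 4/\tau \}} \abs{v}^2 + C \tau^{-2} \norm{(L - \tau^2) v}^2,
$$
and the last term is at most $C R^2 \norm{v}^2$ by \eqref{cluster}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_layer}]
For each integer $R \geq 1$, choose $\tau \geq R^4$ as in Lemma \ref{lemma_window} with $\delta = 1/R$. Let $\norm{u}_X \leq 1$. By \eqref{tail} we have $\norm{u - P_R u}_{\tau} \leq C R^{-1/2}$ and $\norm{P_R u}_{\tau} \leq C$.

For fixed $x_1$, the function $P_R u(x_1, \,\cdot\,)$ belongs to $\mathcal{E}_{\tau,R}$. Also $\norm{\partial_1 P_R u} \leq C R/\tau$. Hence Lemma \ref{lemma_window} gives
$$
\norm{P_R u}_{\tau, \{ d_{\Sigma} \leq 2/\tau \}}^2 \leq C/R.
$$
For fixed $x'$, the functions $P_R u$ and $\nabla P_R u$ are trigonometric polynomials in $x_1$ of degree at most $R$. Such a polynomial $h$ satisfies $\sup \abs{h}^2 \leq 3R \int_{\mT} \abs{h}^2$. The set of $x_1 \in \mT$ with $d_S \leq \tau^{-1/2}$ has length at most $2m\tau^{-1/2}$. Thus
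$$
\norm{P_R u}_{\tau, \{ d_S \leq \tau^{-1/2} \}}^2 \leq C R \tau^{-1/2} \leq C/R.
$$
It remains to let $R \to \infty$.
\end{proof}

From now on $\tau$ runs through the sequence in Proposition \ref{prop_layer}, and
$$
k = \pi + i\tau.
$$
The symbol $o(1)$ denotes a quantity which tends to zero along this sequence, uniformly for functions in the unit balls of the norms $\norm{\,\cdot\,}_X$.

\subsection{Transversal interfaces}

We now remove the factor $a$ in \eqref{admissible}. We call a function $g$ \emph{negligible} if it is $H^1$ in each layer and $\tau \norm{g} + \norm{\nabla g} = o(1)$, where the gradient is taken in each layer separately.

\begin{prop} \label{prop_images}
There are a number $\gamma \in \mR$, a positive periodic function $\vartheta$ which is a constant multiple of $e^{-\gamma x_1}$ in each layer, and linear maps $T, T': \mathcal{V} \to \mathcal{V}$ depending on $\tau$, with the following properties. The map $T$ is onto. If $\norm{u}_X, \norm{w}_X \leq 1$, then
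\begin{equation} \label{negligible}
Tu - \vartheta u \quad \text{and} \quad T'w - (a\vartheta)^{-1} w \quad \text{are negligible},
\end{equation}
and with $k_0 = k + i\gamma$ one has
\begin{equation} \label{intertwine}
\tau \int_Y ab \, \nabla_k Tu \cdot \ol{\nabla_{\bar{k}} T'w} \,dx = \tau B_{k_0}(u,w) + o(1).
\end{equation}
\end{prop}
\begin{proof}
Let $a_i$ be the value of $a$ between $S_{i-1}$ and $S_i$, and put
$$
r_i = \frac{a_i - a_{i+1}}{a_i + a_{i+1}}, \qquad \gamma = \sum_{i=1}^m \log(1 + r_i).
$$
Then $a_i(1 - r_i) = a_{i+1}(1 + r_i)$. Between $S_{i-1}$ and $S_i$ set $\vartheta = p_i e^{-\gamma x_1}$, where $p_0 = 1$ and $p_{i+1} = (1 + r_i) p_i$. The function $\vartheta$ is periodic. Its trace on $S_i$ from the right is $1 + r_i$ times its trace from the left. The trace of $(a\vartheta)^{-1}$ from the left is $1 - r_i$ times its trace from the right. In each layer
\begin{equation} \label{gauge}
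\nabla_k(\vartheta g) = \vartheta \nabla_{k_0} g, \qquad \nabla_{\bar{k}}((a\vartheta)^{-1} g) = (a\vartheta)^{-1} \nabla_{\bar{k}_0} g.
\end{equation}

Let $\nu_i$ be the unit normal of $S_i$ with positive first component. For small fixed $t_0$, the collars
$$
C_i^{\pm} = \{ z + t \nu_i(z) \,;\, z \in S_i, \ 0 < \pm t < t_0 \}
$$
are disjoint. They lie in $M$, because $\nu_i = e_1$ near $\mR \times \Sigma$. Let $x \mapsto x^*$ be the reflection $t \mapsto -t$, and let $A(x)$ be its Jacobian matrix. The reflection is a $C^1$ involution. It fixes $S_i$, it does not change $x'$ near $\mR \times \Sigma$, and $A(x)$ is within $O(d_S(x))$ of an orthogonal matrix. If $t_0$ is small enough, we also have
$$
\abs{b(x^*) - b(x)} \leq C d_S(x).
$$
Indeed, either $x$ and $x^*$ have the same transversal component, or these components lie in a disc which does not meet $\Sigma$.

Let $\chi$ be a smooth even function of $t$ which equals $1$ near $0$ and is supported in $(-t_0,t_0)$. For $\zeta \in \mC$ define in $C_i^{\pm}$
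$$
\mathcal{R}_{\zeta} u(x) = \chi \, e^{i\zeta(x_1^* - x_1)} u(x^*).
$$
Differentiating $e^{i\zeta x_1} \mathcal{R}_{\zeta} u$ gives
\begin{equation} \label{gradreflected}
\nabla_{\zeta} \mathcal{R}_{\zeta} u(x) = e^{i\zeta(x_1^* - x_1)} \big[ \chi A(x)^t (\nabla_{\zeta} u)(x^*) + u(x^*) \nabla \chi \big].
\end{equation}
Since $\nu_i \cdot e_1$ is bounded below, the exponential is $O(e^{-c\tau d_S})$ in $C_i^-$ if $\zeta = k_0$. The same bound holds in $C_i^+$ if $\zeta = \bar{k}_0$. We set
\begin{align*}
Tu &= \vartheta \Big( u + \sum_{i=1}^m r_i 1_{C_i^-} \mathcal{R}_{k_0} u \Big), \\
T'w &= (a\vartheta)^{-1} \Big( w - \sum_{i=1}^m r_i 1_{C_i^+} \mathcal{R}_{\bar{k}_0} w \Big).
\end{align*}
For each of these functions the two traces on $S_i$ agree. The reflection preserves the wall, so $Tu$ and $T'w$ belong to $\mathcal{V}$.

Given $g \in \mathcal{V}$, let $u = g/\vartheta$ outside the sets $C_i^-$, and let $u = g/\vartheta - r_i \mathcal{R}_{k_0}(g/\vartheta)$ in $C_i^-$. Again the traces agree, so $u \in \mathcal{V}$, and $Tu = g$. Thus $T$ is onto.

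Proposition \ref{prop_layer} and \eqref{tail} imply that for any fixed $c > 0$
\begin{equation} \label{weighted}
\norm{e^{-c\tau d_S} (\tau \abs{u} + \abs{\nabla u})} = o(1),
\end{equation}
and similarly for $w$. Since $d_S(x^*)$ is comparable to $d_S(x)$, this and \eqref{gradreflected} prove \eqref{negligible}.

By \eqref{gauge}, the integral in \eqref{intertwine} equals $B_{k_0}(u,w) + \sum_i r_i (I_i^- - I_i^+)$, where
$$
I_i^- = \int_{C_i^-} b \, \nabla_{k_0} \mathcal{R}_{k_0} u \cdot \ol{\nabla_{\bar{k}_0} w}, \qquad I_i^+ = \int_{C_i^+} b \, \nabla_{k_0} u \cdot \ol{\nabla_{\bar{k}_0} \mathcal{R}_{\bar{k}_0} w}.
$$
Insert \eqref{gradreflected}. The terms containing $\nabla \chi$ are $O(e^{-c\tau})$. In $I_i^+$ change variables by the reflection, using $A(x^*) = A(x)^{-1}$. Up to $O(e^{-c\tau})$ we obtain
$$
I_i^- - I_i^+ = \int_{C_i^-} \chi \, e^{ik_0(x_1^* - x_1)} (\nabla_{k_0} u)(x^*) \cdot Q(x) \ol{\nabla_{\bar{k}_0} w(x)} \,dx,
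$$
where
$$
Q(x) = b(x) A(x) - b(x^*) \abs{\det A(x)} (A(x)^{-1})^t = O(d_S(x)).
$$
As $\tau d_S e^{-c\tau d_S} \leq C e^{-c\tau d_S/2}$, the estimate \eqref{weighted} gives $\tau(I_i^- - I_i^+) = o(1)$.
\end{proof}

\section{Coupled conductivity equations} \label{sec_coupled}

Let $Z = (\partial_1 + ik)^{-1}$, acting on functions of $x_1 \in \mT$. It is the Fourier multiplier $((2n+1)\pi i - \tau)^{-1}$. Hence
\begin{equation} \label{zbound}
\norm{Z} \leq 1/\tau, \qquad 1 + \tau Z \to 0 \ \text{ strongly in } L^2(\mT).
\end{equation}
The first two expressions in the next lemma are bounded for trivial reasons. They are small because their integrands, apart from the coefficient, are divergences.

\begin{lemma} \label{lemma_null}
Let $F$ be a piecewise continuous vector field and $h$ a piecewise continuous function. If $\norm{u}_X \leq 1$ and $\norm{w}_X \leq 1$, where $u$ and $w$ may belong to different pairs $(\sigma,\mathcal{V})$, then
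\begin{gather}
\tau \int_Y F \cdot \nabla(u \bar{w}) \,dx = o(1), \label{nullone} \\
\int_Y h \, (\nabla u \times e_1) \cdot \nabla \bar{w} \,dx = o(1), \label{nulltwo} \\
\norm{(1 + \tau Z)(h \nabla u)} = o(1). \label{nullthree}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{tail}, the left sides of \eqref{nullone} and \eqref{nulltwo} are bounded by $C \norm{F}_{L^{\infty}}$ and $C \norm{h}_{L^{\infty}}$. After a uniform approximation we may therefore assume that $F$ and $h$ are Lipschitz on each cell.

Let $d = \min(d_{\Sigma}, d_S)$ and $\chi = \min(1, (\tau d - 1)_+)$. The functions $1 - \chi$ and $\nabla \chi$ vanish outside $N_{\tau}$, and $\abs{\nabla \chi} \leq C\tau$. Replacing $F$ and $h$ by $\chi F$ and $\chi h$ changes the two expressions by at most $C \norm{u}_{\tau,N_{\tau}} \norm{w}_{\tau}$, which is $o(1)$. The new coefficients are Lipschitz on $Y$ and vanish near the wall. Their gradients are bounded by $C(1 + \tau 1_{N_{\tau}})$. Integration by parts gives
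\begin{align*}
\int_Y \chi F \cdot \nabla(u\bar{w}) &= -\int_Y \mdiv(\chi F) \, u \bar{w}, \\
\int_Y \chi h \, (\nabla u \times e_1) \cdot \nabla \bar{w} &= -\int_Y u \, (\nabla(\chi h) \times e_1) \cdot \nabla \bar{w}.
\end{align*}
In the second identity we used that $\partial_2 \partial_3 \bar{w} = \partial_3 \partial_2 \bar{w}$ in the sense of distributions. Both \eqref{nullone} and \eqref{nulltwo} are thus bounded by $C(\tau^{-1} + \norm{u}_{\tau,N_{\tau}}) + o(1) = o(1)$.

For \eqref{nullthree}, fix $R$. The contribution of $u - P_R u$ is $O(R^{-1/2})$, by \eqref{tail} and \eqref{zbound}. Write
$$
\nabla P_R u = \sum_{\abs{n} \leq R} e^{2\pi i n x_1} G_n(x'), \qquad \norm{G_n} \leq C.
$$
The functions $x_1 \mapsto h(x_1,x') e^{2\pi i n x_1}$, with $x' \notin \Sigma$ and $\abs{n} \leq R$, are uniformly bounded. Each has at most $m$ jumps, and they have a common modulus of continuity between the jumps. So they form a precompact subset of $L^2(\mT)$, on which the convergence in \eqref{zbound} is uniform. The contribution of $P_R u$ is therefore $o(1)$ for fixed $R$. Since $R$ is arbitrary, \eqref{nullthree} follows.
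\end{proof}

For $\omega \in \mR$ and $\beta \in L^{\infty}(\partial Y)$, consider the forms
\begin{align*}
\mathcal{A}_1(\phi,\psi;v) &= \int_Y \eps \nabla_k \phi \cdot \ol{\nabla_{\bar{k}} v} + \omega \int_Y \eps Z(\mu \nabla \psi \times e_1) \cdot \nabla \bar{v}, \\
\mathcal{A}_2(\phi,\psi;v) &= \int_Y \mu \nabla_k \psi \cdot \ol{\nabla_{\bar{k}} v} + \omega \int_Y \mu Z(\eps \nabla \phi \times e_1) \cdot \nabla \bar{v} + \int_{\partial Y} \beta \psi \bar{v}.
\end{align*}

\begin{prop} \label{prop_coupled}
Let $K > 0$. For all sufficiently large $\tau$ in the sequence, the following holds whenever $\abs{\omega} \leq K$ and $\abs{\beta} \leq K$. Suppose that $\phi \in H^1_0(Y)$ and $\psi \in H^1(Y)$ satisfy
\begin{equation} \label{coupled}
\abs{\mathcal{A}_j(\phi,\psi;v)} \leq K \tau^{-2} (\norm{\phi}_{\tau} + \norm{\psi}_{\tau}) \norm{v}_{\tau}
\end{equation}
for $j = 1$ and all $v \in H^1_0(Y)$, and for $j = 2$ and all $v \in H^1(Y)$. Then $\phi = \psi = 0$.
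\end{prop}
\begin{proof}
Write $\eps = a b s^2$ and $\mu = \tilde{a} \tilde{b} \tilde{s}^2$, and mark by a tilde the objects of Proposition \ref{prop_images} which belong to $\mu$. Since $T$ and $\tilde{T}$ are onto, we have
$$
\phi = Tu/s, \qquad \psi = \tilde{T} \tilde{u}/\tilde{s}
$$
for some $u$ and $\tilde{u}$. If $(\phi,\psi) \neq 0$, we may normalize so that the larger of $\norm{u}_X$ and $\norm{\tilde{u}}_X$ is $1$.

Suppose that $\norm{u}_X = 1$. Choose $w$ as in \eqref{carleman} with $k_0 = k + i\gamma$, and let $v = T'w/s$. By \eqref{tail} and \eqref{negligible}, the norms $\norm{\phi}_{\tau}$, $\norm{\psi}_{\tau}$ and $\norm{v}_{\tau}$ are bounded. Thus \eqref{coupled} gives $\tau \mathcal{A}_1(\phi,\psi;v) = O(\tau^{-1})$. We will show that
\begin{equation} \label{mainterm}
\tau \mathcal{A}_1(\phi,\psi;v) = \tau B_{k_0}(u,w) + o(1),
\end{equation}
which contradicts \eqref{carleman} for large $\tau$.

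Let $\alpha = \nabla s/s$. Since $s \nabla_k(g/s) = \nabla_k g - \alpha g$, we have
\begin{multline*}
\int_Y \eps \nabla_k \phi \cdot \ol{\nabla_{\bar{k}} v} = \int_Y ab \, \nabla_k Tu \cdot \ol{\nabla_{\bar{k}} T'w} \\
 - \int_Y ab \, \alpha \cdot \nabla(Tu \, \ol{T'w}) + \int_Y ab \abs{\alpha}^2 \, Tu \, \ol{T'w}.
\end{multline*}
Multiply by $\tau$. The first term on the right becomes $\tau B_{k_0}(u,w) + o(1)$ by \eqref{intertwine}, and the last becomes $O(\tau^{-1})$. In the middle term, \eqref{negligible} allows us to replace $Tu \, \ol{T'w}$ in each layer by $u\bar{w}/a$, with an error $o(1)$. What remains is $-\tau \int b \alpha \cdot \nabla(u\bar{w})$, and this is $o(1)$ by \eqref{nullone}.

Next consider the coupling term. By \eqref{negligible}, we have in $L^2(Y)$
$$
\mu \nabla \psi = h_1 \nabla \tilde{u} + o(1), \qquad \eps \nabla v = h_2 \nabla w + o(1),
$$
where $h_1 = \mu \tilde{\vartheta}/\tilde{s}$ and $h_2 = \eps/(a \vartheta s)$ are piecewise continuous. Using \eqref{zbound} and \eqref{nullthree}, and then \eqref{nulltwo}, we get
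$$
\tau \int_Y \eps Z(\mu \nabla \psi \times e_1) \cdot \nabla \bar{v} = -\int_Y h_1 h_2 (\nabla \tilde{u} \times e_1) \cdot \nabla \bar{w} + o(1) = o(1).
$$
This proves \eqref{mainterm}.

If instead $\norm{\tilde{u}}_X = 1$, we argue in the same way with $\mathcal{A}_2$. The only new term is the boundary integral. The trace inequality in a collar of width comparable to $1/\tau$ along the Lipschitz wall gives
$$
\tau \int_{\partial Y} \abs{g}^2 \leq C \norm{g}_{\tau,N_{\tau}}^2, \qquad g \in H^1(Y).
$$
By Proposition \ref{prop_layer} and \eqref{negligible} we have $\norm{\psi}_{\tau,N_{\tau}} = o(1)$. Therefore $\tau \int_{\partial Y} \beta \psi \bar{v} = o(1)$, and we reach the same contradiction.
\end{proof}

\section{Absolute continuity} \label{sec_proofs}

We use Thomas' criterion in the following standard form; see \cite[Theorems VII.1.10 and VII.3.9, Remark VII.4.22]{Ka} and \cite[Theorem XIII.86]{RS}.

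\begin{lemma} \label{lemma_thomas}
Let $A(k)$, $k \in \mC$, be a self-adjoint holomorphic family of type (A) or (B) with compact resolvent. Suppose that for each $\omega \in \mR$ there is $k \in \mC$ such that $\omega$ is not an eigenvalue of $A(k)$. Then $\int_{[0,2\pi]}^{\oplus} A(k) \,dk$ has purely absolutely continuous spectrum.
\end{lemma}

A periodic operator on $M$ is a direct integral over the characters of $\Gamma$, and a direct integral of absolutely continuous operators is absolutely continuous. It is therefore enough to work with one fixed character, as we have done so far.

The next lemma is the place where the flatness of the wall in the direction of the weight is used for the Maxwell system. As usual, $H_0(\curl)$ is the closure of the smooth compactly supported fields in $H(\curl)$.

\begin{lemma} \label{lemma_axial}
Let $E \in H(\curl;Y)$ and $\phi = Z E_1$. Then $\phi \in H^1(Y)$ and
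\begin{equation} \label{axial}
E = \nabla_k \phi + Z(\curl_k E \times e_1).
\end{equation}
If $E \in H_0(\curl;Y)$, then $\phi \in H^1_0(Y)$.
\end{lemma}
\begin{proof}
In the sense of distributions, $\curl_k E \times e_1 = (\partial_1 + ik) E - \nabla_k E_1$. Applying $Z$ gives \eqref{axial}. It follows that $E \mapsto \phi$ is bounded from $H(\curl;Y)$ to $H^1(Y)$. Since $Z$ acts only in $x_1$ and $Y$ is a product, this map takes smooth compactly supported fields to smooth compactly supported functions. The last claim follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_maxwell}]
Consider the complex of closed operators
$$
L^2 \xrightarrow{\ d_0 \ } L^2(\eps;\mC^3) \xrightarrow{\ d_1 \ } L^2(\mu;\mC^3) \xrightarrow{\ d_2 \ } L^2.
$$
Here $d_0 = \nabla$ on $H^1_0$, $d_1 = \mu^{-1} \curl$ on $H_0(\curl)$, and $d_2 = \mdiv \mu$ is the adjoint of $-\nabla$ with domain $H^1$. The operator $\mathcal{D} = d + d^*$ is self-adjoint. The space $J = \ker d_0^* \oplus \ker d_2$ reduces $\mathcal{D}$, because $d_1 d_0 = 0$ and $d_2 d_1 = 0$. On $J$ we have
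$$
\mathcal{D}(E,H) = (\eps^{-1} \curl H, \, \mu^{-1} \curl E),
$$
which is unitarily equivalent to $\mathcal{M}$ under $H \mapsto iH$. It suffices to prove that $\mathcal{D}$ is absolutely continuous.

The Floquet transform in $x_1$ represents $\mathcal{D}$ as the direct integral of the operators $\mathcal{D}(k)$ on $Y$ given by
$$
\mathcal{D}(k) \begin{pmatrix} \phi_0 \\ E \\ H \\ \psi_0 \end{pmatrix} = \begin{pmatrix} -\mdiv_k(\eps E) \\ \nabla_k \phi_0 + \eps^{-1} \curl_k H \\ \mu^{-1} \curl_k E - \nabla_k \psi_0 \\ \mdiv_k(\mu H) \end{pmatrix}.
$$
Their common domain consists of those quadruples for which $\phi_0 \in H^1_0$, $\psi_0 \in H^1$, and
\begin{gather*}
E \in H_0(\curl), \quad \mdiv(\eps E) \in L^2, \\
H \in H(\curl), \quad \mdiv(\mu H) \in L^2, \quad \nu \cdot \mu H|_{\partial Y} = 0.
\end{gather*}
This domain is compactly embedded in $L^2$. The compactness holds on any bounded Lipschitz domain, for bounded measurable and uniformly positive $\eps$ and $\mu$ \cite{We}, \cite{Pi}, and it carries over to $Y$ by a partition of unity. Also $\mathcal{D}(k) - \mathcal{D}(0)$ is $k$ times a bounded symmetric operator. Thus $\mathcal{D}(k)$ is a self-adjoint holomorphic family of type (A) with compact resolvent.

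Fix $\omega \in \mR$, and let $k = \pi + i\tau$ with $\tau$ large and in our sequence. Suppose that $(\phi_0,E,H,\psi_0)$ lies in the kernel of $\mathcal{D}(k) - \omega$. By Lemma \ref{lemma_thomas} it is enough to show that it vanishes.

Pair the second equation with $\eps \nabla_{\bar{k}} v$, where $v \in H^1_0(Y)$, and the third with $\mu \nabla_{\bar{k}} v$, where $v \in H^1(Y)$. The curl terms drop out. Using the first and fourth equations we obtain
$$
\int_Y \eps \nabla_k \phi_0 \cdot \ol{\nabla_{\bar{k}} v} = \omega^2 \int_Y \phi_0 \bar{v}, \qquad \int_Y \mu \nabla_k \psi_0 \cdot \ol{\nabla_{\bar{k}} v} = \omega^2 \int_Y \psi_0 \bar{v}.
$$
Proposition \ref{prop_coupled}, with zero coupling constant and $\beta = 0$, gives $\phi_0 = \psi_0 = 0$. We are left with Maxwell's equations
$$
\curl_k E = \omega \mu H, \qquad \curl_k H = \omega \eps E,
$$
together with the divergence conditions
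\begin{equation} \label{divergence}
\int_Y \eps E \cdot \ol{\nabla_{\bar{k}} v} = 0 \ \ (v \in H^1_0), \qquad \int_Y \mu H \cdot \ol{\nabla_{\bar{k}} v} = 0 \ \ (v \in H^1).
\end{equation}

By Lemma \ref{lemma_axial} there are $\phi \in H^1_0(Y)$ and $\psi \in H^1(Y)$ such that
\begin{equation} \label{potentials}
E = \nabla_k \phi + \omega Z(\mu H \times e_1), \qquad H = \nabla_k \psi + \omega Z(\eps E \times e_1).
\end{equation}
Since $\norm{Z} \leq 1/\tau$, for large $\tau$ this implies
\begin{equation} \label{fieldbound}
\norm{E} + \norm{H} \leq C (\norm{\phi}_{\tau} + \norm{\psi}_{\tau}).
\end{equation}
Insert the first formula of \eqref{potentials} in the first condition of \eqref{divergence}, and then express $H$ by the second formula. A field of the form $G \times e_1$ has no first component, and $\nabla_k \psi \times e_1 = \nabla \psi \times e_1$. We find that
$$
\mathcal{A}_1(\phi,\psi;v) = -\omega^2 \int_Y \eps Z \big( \mu Z(\eps E \times e_1) \times e_1 \big) \cdot \nabla \bar{v}.
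$$
The right side is at most $C \tau^{-2} \norm{E} \norm{v}_{\tau}$ in absolute value. In the same way $\abs{\mathcal{A}_2(\phi,\psi;v)} \leq C \tau^{-2} \norm{H} \norm{v}_{\tau}$, with $\beta = 0$. By \eqref{fieldbound}, the hypothesis \eqref{coupled} holds with a constant $K$ which depends only on $\omega$ and the coefficients. Proposition \ref{prop_coupled} gives $\phi = \psi = 0$, and then $E = H = 0$ by \eqref{fieldbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_scalar}]
The Floquet fibers are the operators in $L^2(Y, \rho \,dx)$ given by the forms
$$
\int_Y (\sigma \nabla_k u \cdot \ol{\nabla_{\bar{k}} v} + V u \bar{v}) \,dx + \int_{\partial Y} \beta u \bar{v} \,dS
$$
on $H^1_0(Y)$ or $H^1(Y)$. They form a self-adjoint holomorphic family of type (B) with compact resolvent. Let $\lambda \in \mR$, and suppose that $u$ solves the eigenvalue equation with eigenvalue $\lambda$ at $k = \pi + i\tau$. We apply Proposition \ref{prop_coupled} with $\eps = \mu = \sigma$ and $\omega = 0$. In the Dirichlet case take $(\phi,\psi) = (u,0)$, and in the other case take $(\phi,\psi) = (0,u)$. The hypothesis \eqref{coupled} holds because
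$$
\Big\lvert \int_Y (\lambda \rho - V) u \bar{v} \,dx \Big\rvert \leq C \tau^{-2} \norm{u}_{\tau} \norm{v}_{\tau}.
$$
Hence $u = 0$ for large $\tau$ in the sequence, and Lemma \ref{lemma_thomas} completes the proof.
\end{proof}

\end{document}
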